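\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GC}{\Gamma^{\C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Barnes--Ismagilov integrals in several variables]
{Barnes--Ismagilov integrals in several variables\\ and their quadratic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

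\begin{abstract}
We study Mellin--Barnes integrals over $(\Z\times\R)^r$ of arbitrary products of
Gamma-functions of the complex field with integer slopes. We prove that every such integral is
an explicit quadratic expression in holomorphic and antiholomorphic Horn series. The identity
holds on the whole domain of convergence of the series, and it covers the confluent and the
logarithmic cases. For $r=1$ and slopes $\pm1$ it gives Neretin's theorem on the functions
${}_pG_q^{\C}$. In that case we also find the exact conditions for convergence of the original
iterated integral.
\end{abstract}

\maketitle

\section{The statements}

\subsection{Introduction}
A classical Mellin--Barnes integral is evaluated by closing the contour, and the residues add up
to a linear combination of hypergeometric series. Over the complex field the Gamma-function is
replaced by
\[
\GC(u|u')=\frac{\Gamma(u)}{\Gamma(1-u')},\qquad u-u'\in\Z
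\]
(see \cite{GGR}; we use the normalization of \cite{Ner}). The contour is replaced by
$\Z\times\ii\R$, and the answer becomes quadratic. Put $s=\frac{k+\sigma}2$,
$s'=\frac{-k+\sigma}2$ and
\begin{equation}\label{eq:pGq}
{}_pG_q^{\C}(z)=\frac1{2\pi\ii}\sum_{k\in\Z}\int_{\ii\R}
\prod_{j=1}^q\GC(a_j+s|a_j'+s')\prod_{j=q+1}^{q+p}\GC(a_j-s|a_j'-s')\,
z^{-s}\ov z^{\,-s'}\,d\sigma .
\end{equation}
Developing an argument of Ismagilov \cite{Ism}, Neretin \cite[Theorem 1.1]{Ner} proved that
\eqref{eq:pGq} is a finite sum of products of a generalized hypergeometric series in $z$ and
one in $\ov z$. His hypotheses are $\Re(a_j+a_j')>0$, $\sum\Re(a_j+a'_j)<p+q$, and
$|z|\ne1$ if $p=q$. He then continued the function analytically in $z$ and in the parameters.

We prove such a formula for any number of variables and any integer slopes, with no growth
condition on the integrand (Theorem~\ref{th:main}). The shape of the answer is predicted by
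residue calculations in gauge theory \cite{BC,DGLL,GJ}. Formulas of the same kind are known
for non-confluent Euler integrals \cite{DF,Mim,MH,DP}. These works are compared with ours in
Section~\ref{ss:links}.

The difficulty is that $\GC$ has no exponential decay. The multiple integral in general
diverges, and the usual estimates for closing contours are unavailable. We therefore treat the
integral as a distribution and use residues only to obtain an asymptotic expansion. The
differential equations then force the remainder to vanish identically.

Section~\ref{s:proofs} contains the proofs, and Section~\ref{s:add} contains examples and comments.

\subsection{Notation}
We write $\Z_+$ and $\Z_-$ for the integers $\ge0$ and $\le0$. The symbol $(u)_n$ is the
Pochhammer symbol, and $x\cdot y=\sum x_iy_i$. For a multi-index $m$ we put $|m|=\sum m_i$ and
$m!=\prod m_i!$. For other vectors $|\cdot|$ is the Euclidean norm.

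\subsubsection{The torus}
Let $T=(\C^\times)^r$, with coordinates $z_i=e^{-y_i+\ii\phi_i}$, flat metric, and Haar measure
$dy\,d\phi$. Put $\theta_i=z_i\,\partial/\partial z_i$ and
$\ov\theta_i=\ov z_i\,\partial/\partial\ov z_i$. For $k\in\Z^r$ and $\sigma\in\C^r$ put
\[
s=\tfrac{k+\sigma}2,\qquad s'=\tfrac{-k+\sigma}2,\qquad
z^{-s|-s'}=z^{-s}\ov z^{\,-s'}=e^{y\cdot\sigma-\ii k\cdot\phi}.
\]
For $f\in C_c^\infty(T)$ put $\widehat f(k,\sigma)=\int f(z)\,z^{-s|-s'}dy\,d\phi$. This function
is entire in $\sigma$. It decreases faster than any power of $|k|+|\sigma|$ while $\Re\sigma$
stays bounded. For $w\in\R^r$ the translate $f_w(z)=f(z_1e^{w_1},\dots,z_re^{w_r})$ satisfies
$\widehat{f_w}=e^{w\cdot\sigma}\widehat f$.

\subsubsection{Slopes and chambers}
Fix nonzero vectors $\ell_1,\dots,\ell_N\in\Z^r$ spanning $\R^r$. Repetitions are allowed. Put
\[
\rho=\ell_1+\dots+\ell_N .
\]
For $J\subset\{1,\dots,N\}$ let $\cone(J)=\sum_{j\in J}\R_{\ge0}\,\ell_j$. A set $I$ is a
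\emph{basis} if the $\ell_i$, $i\in I$, form a basis of $\R^r$. In that case we put
\[
d_I=|\det(\ell_i)_{i\in I}|,\qquad
I^\vee=\{\omega\in\R^r:\ \ell_i\cdot\omega\ge0\ \text{for } i\in I\}.
\]

A vector is \emph{regular} if it lies in no $\cone(J)$ with fewer than $r$ elements in $J$. A
\emph{chamber} is a connected component of the set of regular vectors of $\cone(\{1,\dots,N\})$.
A chamber $C$ is open, and for a basis $I$ it is either disjoint from $\cone(I)$ or contained in
its interior. Let $\cB(C)$ be the set of bases of the second kind. The closures of the finitely
many chambers cover $\cone(\{1,\dots,N\})$. Hence \emph{there is always a chamber with
$\rho\in\ov C$}.

A \emph{circuit} is a primitive vector $c\in\Z^N$ of minimal support such that
$\sum c_j\ell_j=0$. It is \emph{positive} if all $c_j\ge0$.

\subsubsection{Parameters}
The parameters are $a,a'\in\C^N$ with $\kappa=a-a'\in\Z^N$. We keep $\kappa$ fixed and use
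$\alpha=a+a'\in\C^N$ as the variable. The parameters are called
\begin{itemize}
\item[--] \emph{resonant} if $c\cdot a\in\Z$ for some circuit $c$;
\item[--] \emph{singular} if $c\cdot a\in\Z_-$ and $c\cdot a'\in\Z_-$ for some positive circuit $c$.
\end{itemize}
Both sets are locally finite unions of hyperplanes, and the second is contained in the first.
For \eqref{eq:pGq}, singular parameters are those for which a left pole meets a right pole.

\subsection{The integrals}
Put
\[
\cK(s|s')=\prod_{j=1}^N\GC\big(a_j+\ell_j\cdot s\,\big|\,a_j'+\ell_j\cdot s'\big),\qquad
G(z)=\frac1{(2\pi\ii)^r}\sum_{k\in\Z^r}\int_{\ii\R^r}\cK(s|s')\,z^{-s|-s'}\,d\sigma .
\]
Factors $\GC$ in a denominator give nothing new, since
$\GC(u|u')\,\GC(1-u|1-u')=(-1)^{u-u'}$. Assume for the moment that
\begin{equation}\label{eq:pos}
\Re\alpha_j>0,\qquad j=1,\dots,N .
\end{equation}
Then $\cK$ is continuous and of polynomial growth on $\Z^r\times\ii\R^r$ (Section~\ref{ss:gamma}).
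So $G$ is a tempered distribution on $T$, defined by
\begin{equation}\label{eq:def}
\langle G,f\rangle=\frac1{(2\pi\ii)^r}\sum_{k\in\Z^r}\int_{\ii\R^r}\cK\,\widehat f\,d\sigma .
\end{equation}

For $\nu\in\Z^r$ define polynomials in $x\in\C^r$ by
\[
p_\nu(x)=\prod_{j:\,\ell_j\cdot\nu>0}(a_j+\ell_j\cdot x)_{\ell_j\cdot\nu},\qquad
\pi_\nu(x)=\prod_{j:\,\ell_j\cdot\nu>0}(\ell_j\cdot x)^{\ell_j\cdot\nu},
\]
and let $p'_\nu$ be $p_\nu$ with $a'$ in place of $a$. Consider the Horn operators
\[
\cD_\nu=p_\nu(-\theta)-z^\nu p_{-\nu}(-\theta),\qquad
\cD'_\nu=p'_\nu(-\ov\theta)-(-1)^{\rho\cdot\nu}\,\ov z^{\,\nu}p'_{-\nu}(-\ov\theta).
\]
We have $\deg p_\nu-\deg p_{-\nu}=\rho\cdot\nu$. So the principal symbol of $\cD_\nu$, in the
variable $x=-\theta$, is
\begin{equation}\label{eq:symbols}
\pi_\nu(x)\quad\text{if }\rho\cdot\nu>0,\qquad\qquad
\pi_\nu(x)-z^\nu\pi_{-\nu}(x)\quad\text{if }\rho\cdot\nu=0 .
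\end{equation}
Let $\nabla\subset T$ be the set of $z$ for which all the polynomials \eqref{eq:symbols} have a
common zero $x\ne0$. It does not depend on the parameters. For \eqref{eq:pGq} it is empty if
$p\ne q$, and it is the point $(-1)^p$ if $p=q$.

\begin{Proposition}\label{pr:G}\quad
\begin{enumerate}
\item[(a)] The distribution $G$ extends meromorphically to all $\alpha\in\C^N$, and it is
holomorphic at all nonsingular parameters.
\item[(b)] The set $\nabla$ is a proper algebraic subset of $T$. For nonsingular parameters,
$\cD_\nu G=\cD'_\nu G=0$ for all $\nu$, and $G$ is real analytic on $T\setminus\nabla$.
\item[(c)] Under \eqref{eq:pos}, for each $z\notin\nabla$,
\[
G(z)=\lim_{\eps\to+0}\frac1{(2\pi\ii)^r}\sum_{k\in\Z^r}\int_{\ii\R^r}
\cK(s|s')\,z^{-s|-s'}\,e^{-\eps(|k|^2+|\sigma|^2)}\,d\sigma .
\]
\end{enumerate}
\end{Proposition}

\subsection{The series}
Let the parameters be nonresonant and let $I$ be a basis. For $m,m'\in\Z^I$ define
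$s_I(m),\,s_I'(m')\in\C^r$ by
\[
a_i+\ell_i\cdot s_I(m)=-m_i,\qquad a_i'+\ell_i\cdot s_I'(m')=-m_i'\qquad(i\in I).
\]
For $j\notin I$ neither $a_j+\ell_j\cdot s_I(m)$ nor $a'_j+\ell_j\cdot s'_I(m')$ is an integer.
To see this, apply nonresonance to the circuit supported in $I\cup\{j\}$.

Let $X_I$ be the quotient of $\Z^I$ by the lattice $\{(\ell_i\cdot k)_{i\in I}:k\in\Z^r\}$. It has
$d_I$ elements. Put $\kappa_I=(\kappa_i)_{i\in I}$. For a class $\gamma\in X_I$ define
\begin{align*}
\Phi_{I,\gamma}(z)&=\sum_{m\in\Z_+^I\cap\gamma}\frac{(-1)^{|m|}}{m!}
\prod_{j\notin I}\Gamma\big(a_j+\ell_j\cdot s_I(m)\big)\;z^{-s_I(m)},\\
\Psi_{I,\gamma}(\ov z)&=\sum_{m'\in\Z_+^I\cap(\gamma+\kappa_I)}\frac1{m'!}
\prod_{j\notin I}\frac1{\Gamma\big(1-a_j'-\ell_j\cdot s_I'(m')\big)}\;\ov z^{\,-s'_I(m')} .
\end{align*}
We use conjugate branches of $\ln z$ and $\ln\ov z$. The condition $m'-m\equiv\kappa_I$ in $X_I$
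means exactly that $s_I(m)-s_I'(m')\in\Z^r$. Therefore each product
$\Phi_{I,\gamma}\Psi_{I,\gamma}$ is single-valued. For a chamber $C$ put
\begin{equation}\label{eq:Sigma}
\Sigma_C(z)=2^r\sum_{I\in\cB(C)}\frac1{d_I}\sum_{\gamma\in X_I}
\Phi_{I,\gamma}(z)\,\Psi_{I,\gamma}(\ov z).
\end{equation}
Let $\Sigma_C^{(n)}$ be the finite sum of the terms of \eqref{eq:Sigma} with $|m|+|m'|\le n$.

If $\rho\in\ov C$, let $U_C$ be the set of $z\in T$ such that
\begin{equation}\label{eq:U}
\prod_{i=1}^r|z_i|^{\omega_i}<\prod_{j=1}^N|\ell_j\cdot\omega|^{\ell_j\cdot\omega}
\quad\text{for all nonzero }\omega\in\bigcup_{I\in\cB(C)}I^\vee
\text{ with }\rho\cdot\omega=0 .
\end{equation}
Here $0^0=1$. This set is open, and it is given by a convex condition on $y$. For $\zeta\in C$ we
have $\zeta\cdot\omega>0$ for all $\omega$ in \eqref{eq:U}. So $U_C$ is nonempty and is preserved by
the shifts $y\mapsto y+t\zeta$, $t\ge0$. If $\rho\in C$, then $U_C=T$.

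\subsection{The main results}

\begin{Theorem}\label{th:main}
Let $\ell_1,\dots,\ell_N$ be arbitrary and let $C$ be a chamber.
\begin{enumerate}
\item[(a)] Let $\rho\in\ov C$ and let the parameters be nonresonant. Then the series in
\eqref{eq:Sigma} converge absolutely and locally uniformly on $U_C$, and
\[
G=\Sigma_C\qquad\text{as distributions on }U_C .
\]
The series continue analytically along every path in $T\setminus\nabla$. With these continuations
the identity holds on the whole of $T\setminus\nabla$.

\item[(b)] Let $\rho\in\ov C$ and let the parameters be any nonsingular ones. Choose $v\in\C^N$
with $c\cdot v\neq0$ for all circuits $c$. Form the series with the parameters $a+\eps v$,
$a'+\eps v$, and denote their Laurent coefficients at $\eps^n$ by $\Phi^{[n]}_{I,\gamma}$,
$\Psi^{[n]}_{I,\gamma}$. Then on $U_C$
\[
G=2^r\sum_{I\in\cB(C)}\frac1{d_I}\sum_{\gamma\in X_I}\sum_{n=0}^{N-r}
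\Phi^{[-n]}_{I,\gamma}(z)\,\Psi^{[n]}_{I,\gamma}(\ov z).
\]

\item[(c)] The range in \textup{(a)} is sharp. Let the parameters be nonresonant. If $\rho\in\ov C$
and $z\notin\ov{U_C}$, then one of the series in \eqref{eq:Sigma} has unbounded terms at $z$. If
$\rho\notin\ov C$, then one of them has unbounded terms at every $z\in T$.

\item[(d)] For every chamber and all nonresonant parameters, $\Sigma_C$ is the asymptotic expansion
of $G$ in the following sense. Given $\zeta\in C$, $f\in C_c^\infty(T)$ and $A>0$, for all large $n$
\[
\big\langle G-\Sigma_C^{(n)},f_{t\zeta}\big\rangle=O(e^{-At}),\qquad t\to+\infty .
\]
\end{enumerate}
\end{Theorem}

Since a chamber with $\rho\in\ov C$ always exists, parts (a) and (b) apply to every integral $G$.

For \eqref{eq:pGq} the next theorem replaces Neretin's sufficient condition by a necessary and
sufficient one. We say that \eqref{eq:pGq} \emph{converges} if each integral over $\sigma$, and then
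the series over $k$, converges at both ends separately.

\begin{Theorem}\label{th:one}
Assume \eqref{eq:pos}, put $\mu=\sum\alpha_j-p-q$, and let $z\in\C^\times\setminus\nabla$. Then
\eqref{eq:pGq} converges if and only if
\[
\begin{cases}
\Re\mu\le0,&\text{for }p\ne q,\\
\Re\mu<0,&\text{for }p=q,\ |z|\ne1,\\
\Re\mu<-1,&\text{for }p=q,\ |z|=1 .
\end{cases}
\]
Whenever it converges, its value is $G(z)$.
\end{Theorem}

\section{Proofs}\label{s:proofs}

\subsection{Poles and growth of $\GC$}\label{ss:gamma}
Put $\tau=u+u'$. The reflection formula gives
\[
\GC(u|u')=\pm\,\Gamma\Big(\tfrac{|u-u'|+\tau}2\Big)\Big/\Gamma\Big(1+\tfrac{|u-u'|-\tau}2\Big).
\]
So for fixed $u-u'$ the poles in $\tau$ are simple and occur exactly at $u=-m$, $u'=-m'$ with
$m,m'\in\Z_+$. Near such a point
\begin{equation}\label{eq:res}
\GC(u|u')=\frac{2(-1)^m}{m!\,m'!}\cdot\frac1{\tau+m+m'}+O(1).
\end{equation}
Next use $|\Gamma(\ov x)|=|\Gamma(x)|$ and the asymptotics $\Gamma(x+h)/\Gamma(x)\sim x^h$ for
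$\Re x\ge0$. For bounded $\Re\tau$ and large $|u-u'|+|\Im\tau|$ we get
\begin{equation}\label{eq:growth}
|\GC(u|u')|\asymp\big(|u-u'|+|\Im\tau|\big)^{\Re\tau-1}.
\end{equation}

\subsection{Reduction to integrals over cones}\label{ss:cones}
Fix $b>0$ and let $\alpha$ range over the polydisc $|\alpha_j|<b$. Take a large $R$ and an integer
$M\ge b+(R+1)\max|\ell_j|$. For $k\in\Z^r$ let $\cP_k$ be the set of triples $h=(j,m,m')$ such that
\[
m,m'\in\Z_+,\qquad m+m'\le M,\qquad \kappa_j+\ell_j\cdot k=m'-m .
\]
Only finitely many different sets $\cP_k$ occur. For $h=(j,m,m')$ put
\[
\ell_h=\ell_j,\qquad\lambda_h=\alpha_j+m+m',\qquad L_h(\sigma)=\lambda_h+\ell_h\cdot\sigma .
\]
By Section~\ref{ss:gamma}, the function
\[
g_k(\sigma)=\cK(s|s')\,\widehat f(k,\sigma)\prod_{h\in\cP_k}L_h(\sigma)
\]
is holomorphic in $(\alpha,\sigma)$ for $|\Re\sigma|<R+1$. It decreases there faster than any power
of $|k|+|\sigma|$, uniformly in $\alpha$. Define
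\[
\widetilde g_k(x)=\frac1{(2\pi\ii)^r}\int_{\ii\R^r}g_k(\sigma)e^{x\cdot\sigma}d\sigma,\qquad x\in\R^r .
\]
Moving the contour to $\Re\sigma=-Rx/|x|$ and using Fourier inversion, we obtain
\begin{equation}\label{eq:gtilde}
|\widetilde g_k(x)|\le\eps_ke^{-R|x|},\qquad
g_k(\sigma)=\int_{\R^r}\widetilde g_k(x)e^{-x\cdot\sigma}dx\quad(|\Re\sigma|<R).
\end{equation}
Here $\sum\eps_k<\infty$. For $f$ supported in a fixed compact set, this sum is bounded by a
seminorm of $f$.

For $S\subset\cP_k$ and $w\in\R^r$ put
\begin{equation}\label{eq:J}
J_{k,S}(w)=\int_{\R_{\ge0}^S}\exp\Big(-\sum_{h\in S}\tau_h\lambda_h\Big)\,
\widetilde g_k\Big(w-\sum_{h\in S}\tau_h\ell_h\Big)\,d\tau .
\end{equation}
Under \eqref{eq:pos} we have $1/L_h=\int_0^\infty e^{-\tau L_h}d\tau$ on the contour. Hence
\[
J_{k,S}(w)=\frac1{(2\pi\ii)^r}\int_{\ii\R^r}
\frac{g_k(\sigma)e^{w\cdot\sigma}}{\prod_{h\in S}L_h(\sigma)}\,d\sigma,
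\qquad \langle G,f_w\rangle=\sum_kJ_{k,\cP_k}(w).
\]

We now make the sets $S$ smaller. Let $\sum c_h\ell_h=0$ be a primitive integer relation of minimal
support among the $\ell_h$, $h\in S$. Then $\Delta=\sum c_hL_h$ does not depend on $\sigma$. If
$\Delta\ne0$, then
\begin{equation}\label{eq:pf}
\frac1{\prod_{h\in S}L_h}=\sum_{h\in S}\frac{c_h}{\Delta}\cdot\frac1{\prod_{h'\in S\setminus\{h\}}L_{h'}} .
\end{equation}
There are two kinds of such relations. A relation of the first kind consists of two triples with the
same $j$, and then $\Delta$ is a nonzero integer. A relation of the second kind involves triples
$(j,m_j,m_j')$ with distinct $j$. Then $c$ is a circuit. Since
$(a_j+m_j)-(a_j'+m_j')=-\ell_j\cdot k$, we have
\begin{equation}\label{eq:Delta}
\Delta=2\sum c_j(a_j+m_j)=2\sum c_j(a'_j+m'_j).
\end{equation}
Repeated use of \eqref{eq:pf}, starting from $\cP_k$, gives
\begin{equation}\label{eq:reduced}
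\langle G,f_w\rangle=\sum_k\sum_SQ_{k,S}(\alpha)\,J_{k,S}(w).
\end{equation}
We let the choice of steps depend only on the set $\cP_k$. Then only finitely many different rational
functions $Q_{k,S}$ occur.

\begin{proof}[Proof of Proposition~\ref{pr:G}(a)]
Apply \eqref{eq:pf} to positive circuits only, for as long as possible. In each final set $S$ the
vectors $\ell_h$ have no nontrivial relation with nonnegative coefficients. Therefore
\[
\sum\tau_h\le c_0\Big|\sum\tau_h\ell_h\Big|\qquad\text{for }\tau_h\ge0,
\]
where $c_0$ depends only on $\ell_1,\dots,\ell_N$. Since $\Re\lambda_h>-b$, we get
\begin{equation}\label{eq:density}
\Big|\exp\Big(-\sum\tau_h\lambda_h\Big)\Big|\le e^{bc_0|x|},\qquad x=\sum\tau_h\ell_h .
\end{equation}
Take $R>bc_0$. Then \eqref{eq:J} is holomorphic in the whole polydisc and is $O(\eps_k)$. Thus
\eqref{eq:reduced} continues $G$ to the polydisc as a meromorphic family of distributions. By
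\eqref{eq:Delta}, the denominators of the $Q_{k,S}$ vanish only at singular parameters. Finally, $b$
is arbitrary.
\end{proof}

\subsection{The asymptotic expansion}
We prove Theorem~\ref{th:main}(d). The parameters are nonresonant, so $\Delta\ne0$ for every minimal
relation. Apply \eqref{eq:pf} until the vectors $\ell_h$, $h\in S$, are linearly independent in every
$S$. The bound \eqref{eq:density} holds for such sets. So for $R>bc_0$ the resulting identity
\eqref{eq:reduced} extends from the domain \eqref{eq:pos} to all nonresonant points of the polydisc.

Suppose $S$ has $r$ elements, and let $\sigma_S$ be the common zero of the $L_h$, $h\in S$. No other
$L_h$, $h\in\cP_k$, vanishes at $\sigma_S$, because otherwise some $\Delta$ would be zero. Multiply
the decomposition of $1/\prod_{\cP_k}L_h$ by $\prod_SL_h$ and put $\sigma=\sigma_S$. This gives
\begin{equation}\label{eq:Q}
Q_{k,S}=\prod_{h\in\cP_k\setminus S}L_h(\sigma_S)^{-1}.
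\end{equation}
For such a set $S=\{(i,m_i,m_i'):i\in I\}$ put $n_S=|m|+|m'|$.

Choose $\delta>0$ such that the closed ball $|x-\zeta|\le\delta$ lies in $C$. Call the part of the
integral $J_{k,S}(t\zeta)$ where $x=\sum\tau_h\ell_h$ satisfies $|x-t\zeta|\le\delta t$ the
\emph{inner} part. Call the rest the \emph{outer} part.

The inner part is present only if $S$ has $r$ elements and $I\in\cB(C)$. On it we have
$\eta t\le\tau_h\le t/\eta$, where $\eta>0$ depends only on the slopes, $\zeta$ and $\delta$. Also
$-\sum\tau_h\lambda_h=x\cdot\sigma_S$. Hence
\begin{equation}\label{eq:decay}
\Re(x\cdot\sigma_S)\le(-\eta\,n_S+rb/\eta)\,t\qquad\text{for }|x-t\zeta|\le\delta t .
\end{equation}
Fix any $n$ with $\eta n-rb/\eta>A$. Then choose $R$ so large that $M\ge n$ and
$|\Re\sigma_S|\le R/2$ whenever $n_S\le n$. The constants $b,c_0,\delta,\eta$ do not depend on $R$.

By \eqref{eq:gtilde} and \eqref{eq:density}, the outer part is
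\[
O\Big(\eps_k\exp\big\{bc_0|\zeta|t-(R-bc_0-1)\delta t\big\}\Big).
\]
This is $O(\eps_ke^{-At})$ once $R$ is large enough. The inner part equals
\[
\frac1{d_I}\int_{|x-t\zeta|\le\delta t}e^{x\cdot\sigma_S}\,\widetilde g_k(t\zeta-x)\,dx .
\]
If $n_S>n$, it is $O(\eps_ke^{-At})$ by \eqref{eq:decay}. If $n_S\le n$, extend the integration to
$\R^r$. By \eqref{eq:gtilde} the result is $d_I^{-1}e^{t\zeta\cdot\sigma_S}g_k(\sigma_S)$. The error is
$O(\eps_k\exp\{rbt/\eta-(R/2-1)\delta t\})$, which is again $O(\eps_ke^{-At})$ for large $R$.

It remains to identify the main terms. The pairs $(k,S)$ that contribute correspond bijectively to
the triples $(I,m,m')$ with
\[
I\in\cB(C),\qquad m,m'\in\Z_+^I,\qquad |m|+|m'|\le n,\qquad s_I(m)-s_I'(m')\in\Z^r .
\]
The correspondence is $k=s_I(m)-s_I'(m')$, and then $\sigma_S=s_I(m)+s_I'(m')$. By \eqref{eq:Q} and
\eqref{eq:res}, the contribution of $(k,S)$ to \eqref{eq:reduced} is
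\[
\frac{2^r}{d_I}\,\frac{(-1)^{|m|}}{m!\,m'!}\prod_{j\notin I}
\frac{\Gamma(a_j+\ell_j\cdot s_I(m))}{\Gamma(1-a'_j-\ell_j\cdot s'_I(m'))}\cdot
\big\langle z^{-s_I(m)|-s_I'(m')},f_{t\zeta}\big\rangle .
\]
These terms add up to $\langle\Sigma^{(n)}_C,f_{t\zeta}\rangle$. The errors add up to $O(e^{-At})$,
because $\sum\eps_k<\infty$. \qed

\subsection{Convergence of the series}\label{ss:conv}
Put $E(\omega)=\sum_j(\ell_j\cdot\omega)\ln|\ell_j\cdot\omega|$, with $0\ln0=0$. This function is
continuous, and \eqref{eq:U} says that $E(\omega)+y\cdot\omega>0$.

Write $s_I(m)=s_I(0)-\nu$, so that $\nu\in I^\vee$ and $\ell_i\cdot\nu=m_i$ for $i\in I$. For
$j\notin I$ the number $x=\ell_j\cdot\nu$ lies in $d_I^{-1}\Z$. Hence the arguments of the
Gamma-functions in $\Phi_{I,\gamma}$ run through finitely many nonzero classes modulo $\Z$. By the
Stirling and reflection formulas, the logarithm of the modulus of the $j$-th factor is
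\[
-x\ln|x|+x+O(\ln(2+|x|)).
\]
The same formula holds for $1/m_i!$ with $x=m_i$, and for the factors of $\Psi_{I,\gamma}$. Put
$\nu=t\omega$ with $|\omega|=1$. Then the logarithm of the modulus of a term of either series is
\begin{equation}\label{eq:term}
-t\big[(\ln t-1)\,\rho\cdot\omega+E(\omega)+y\cdot\omega\big]+O(\ln(2+t)),
\end{equation}
locally uniformly in $z$ and in nonresonant parameters.

Let $\rho\in\ov C$ and $I\in\cB(C)$. Then $\rho\cdot\omega\ge0$ on $I^\vee$. Let $z$ range over a
compact subset of $U_C$. By compactness, the bracket in \eqref{eq:term} is bounded below by a positive
constant for large $t$. So the series converge absolutely and locally uniformly, and $\Sigma_C$ is
holomorphic in nonresonant $\alpha$.

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Let $\rho\in\ov C$ and $z\notin\ov{U_C}$. Then $E(\omega)+y\cdot\omega<0$ for some $I\in\cB(C)$ and
some $\omega\in I^\vee$ with $\rho\cdot\omega=0$. Indeed, otherwise the shifts $y+\eps\zeta$ with
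$\zeta\in C$, $\eps>0$ would give points of $U_C$. We may take $\omega$ rational. By
\eqref{eq:term}, the terms of $\Phi_{I,0}$ with $\nu\in\Z^r\cap\R_{\ge0}\,\omega$ are unbounded.

If $\rho\notin\cone(I)$ for some $I\in\cB(C)$, take a rational $\omega\in I^\vee$ with
$\rho\cdot\omega<0$. The same terms are then unbounded for every $z$.

It remains to recall why $\rho\in\ov C$ if $\rho\in\cone(I)$ for all $I\in\cB(C)$. Take $\zeta\in C$.
The half-open segment $[\zeta,\rho)$ lies in the interior of all these cones. Suppose it has a first
nonregular point $x$. Then $x$ is a combination with positive coefficients of independent vectors
$\ell_j$, $j\in J$, fewer than $r$ in number. Apply Carath\'eodory's theorem to $\zeta$ modulo their
span. This gives an independent set $I\supset J$ with $(1-\eps)x+\eps\zeta\in\cone(I)$ for small
$\eps>0$. These points belong to $C$, so $I\in\cB(C)$. But $x$ lies on the boundary of $\cone(I)$,
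a contradiction. Hence $[\zeta,\rho)\subset C$.
\end{proof}

\subsection{The differential equations}\label{ss:eq}
From $\Gamma(u+1)=u\Gamma(u)$ we get
\begin{equation}\label{eq:rec}
\begin{aligned}
p_\nu(s)\,\cK(s|s')&=p_{-\nu}(s+\nu)\,\cK(s+\nu|s'),\\
p'_\nu(s')\,\cK(s|s')&=(-1)^{\rho\cdot\nu}p'_{-\nu}(s'+\nu)\,\cK(s|s'+\nu).
\end{aligned}
\end{equation}
Suppose that $\Re\alpha_j>|\ell_j\cdot\nu|$ for all $j$. Then we may shift $k$ by $\pm\nu$ and $\sigma$
by $\nu$ in \eqref{eq:def} without meeting poles. This gives $\cD_\nu G=\cD_\nu'G=0$. By analytic
continuation these equations hold for all nonsingular parameters.

The series $\Phi_{I,\gamma}$ is a sum over a coset of $\Z^r$ of the terms
$z^{-s}\prod_jF_j(a_j+\ell_j\cdot s)$. Here $F_j=\Gamma$ for $j\notin I$. For $j\in I$, $F_j(u)$ is the
residue of $\Gamma$ at the integer $u$. In both cases $F_j(u+1)=uF_j(u)$. So the coefficients satisfy
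the first recurrence in \eqref{eq:rec}, and $\cD_\nu\Phi_{I,\gamma}=0$. Similarly, the coefficients of
$\Psi_{I,\gamma}$ are $\prod_{j=1}^N1/\Gamma(1-a_j'-\ell_j\cdot s')$, and $\cD'_\nu\Psi_{I,\gamma}=0$.
Thus $\Sigma_C$ satisfies the same equations as $G$ on $U_C$.

\begin{Lemma}\label{l:pfaff}
Let $\cN$ be a finite set of nonzero vectors $\nu\in\Z^r$ with $\rho\cdot\nu\ge0$. Let $q_\nu$,
$\nu\in\cN$, be homogeneous polynomials of degree $\deg\pi_\nu$ with no common zero $x\ne0$. Then
there are $d\ge1$ and $\eps>0$ with the following property.

Let $\Omega\subset T$ be an open set on which the coefficients of the symbols \eqref{eq:symbols},
$\nu\in\cN$, differ from those of $q_\nu$ by less than $\eps$. Let $F$ be a distribution on $\Omega$
killed by $\cD_\nu$ and $\cD'_\nu$, $\nu\in\cN$. Then the vector
$V=(\theta^\beta\ov\theta^{\beta'}F)_{|\beta|,|\beta'|<d}$ satisfies
\begin{equation}\label{eq:pfaff}
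\theta_iV=A_i(z)V,\qquad \ov\theta_iV=A_i'(\ov z)V\qquad(i=1,\dots,r),
\end{equation}
with holomorphic matrices $A_i$ and antiholomorphic matrices $A_i'$. In particular, $F$ is real
analytic. If the $z^\nu$, $\nu\in\cN$, are bounded on $\Omega$, then so are $A_i$ and $A_i'$.
\end{Lemma}

\begin{proof}
By the Nullstellensatz there is $d$ such that every monomial of degree $d$ can be written as
$x^\beta=\sum_\nu u_{\beta\nu}(x)q_\nu(x)$ with homogeneous $u_{\beta\nu}$. Consider the operators
$\sum_\nu u_{\beta\nu}(-\theta)\cD_\nu$. They have order at most $d$, and their coefficients are linear
combinations of $1$ and the $z^\nu$. Their parts of order $d$ are $(-\theta)^\beta$ up to coefficients
of size $O(\eps)$.

For small $\eps$ we can solve the resulting linear system. This expresses each $\theta^\beta$ with
$|\beta|=d$, modulo the left ideal generated by the $\cD_\nu$, as
$\sum_{|\beta''|<d}b_{\beta\beta''}(z)\theta^{\beta''}$. The coefficients are holomorphic, and they are
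bounded if the $z^\nu$ are. Since $\ov\theta$ commutes with holomorphic functions, we obtain the first
half of \eqref{eq:pfaff}. The symbols of the $\cD_\nu'$ are the complex conjugates of those of the
$\cD_\nu$, so the second half follows in the same way.

Finally, $\sum\ov\theta_i\theta_iV=\sum A_iA_i'V$. This is an elliptic system with real analytic
coefficients, so $V$ is real analytic.
\end{proof}

\begin{Lemma}\label{l:far}
Let $\rho\in\ov C$. There are $\zeta\in C$ and a finite set $\cN\subset\Z^r$ such that
$\zeta\cdot\nu>0$ and $\rho\cdot\nu\ge0$ for $\nu\in\cN$, and the polynomials $\pi_\nu$, $\nu\in\cN$,
have no common zero $x\neq0$.
\end{Lemma}

\begin{proof}
Consider the hyperplanes of $\R^r$ spanned by some of the $\ell_j$ (for $r=1$, the point $0$). Choose
$\zeta\in C$ outside all of them. Take it so close to $\rho$ that $\zeta$ and $\rho$ lie on the same
side of each such hyperplane not containing $\rho$. Let $\cN$ consist of the primitive integer normals
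to all these hyperplanes, oriented by $\zeta\cdot\nu>0$. Then $\rho\cdot\nu\ge0$.

Let $x\in\C^r\setminus\{0\}$. The vectors $\ell_j$ with $\ell_j\cdot x=0$ do not span $\R^r$. So they
lie in one of our hyperplanes, with normal $\nu$, say. No factor of $\pi_\nu(x)$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:G}(b), (c)]
The set $\nabla$ is the projection of a closed subvariety of $T\times\mathbb P^{r-1}$, so it is
algebraic. Take a chamber with $\rho\in\ov C$ and the set $\cN$ of Lemma~\ref{l:far}. If all
$|z^\nu|$, $\nu\in\cN$, are small, then the symbols \eqref{eq:symbols} are close to the $\pi_\nu$ and
have no common zero $x\ne0$. Such $z$ exist because $\zeta\cdot\nu>0$. Hence $\nabla\ne T$.

Let $z_0\notin\nabla$. By the Hilbert basis theorem, finitely many of the symbols
\eqref{eq:symbols} at $z_0$ already have no common zero $x\ne0$. Take them as the $q_\nu$ in
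Lemma~\ref{l:pfaff}. It follows that $G$ is real analytic near $z_0$.

The expression under the limit in (c) is the convolution of $G$ with the heat kernel of $T$. Split $G$
into a smooth compactly supported function and a tempered distribution vanishing near $z$. The first
part contributes $G(z)$ in the limit. The second contributes $0$, because away from the origin the heat
kernel tends to zero in the Schwartz topology.
\end{proof}

\subsection{Vanishing of the remainder}
We prove Theorem~\ref{th:main}(a). Put $F=G-\Sigma_C$ on $U_C$. By Section~\ref{ss:eq}, $F$ is killed
by all $\cD_\nu$ and $\cD_\nu'$.

\smallskip
\textbf{(1) $F$ vanishes on a nonempty open set.}
Take $\zeta$ and $\cN$ from Lemma~\ref{l:far}, and put
\[
\Omega=\{z\in U_C:\ |z^\nu|<\eps\ \text{ for }\nu\in\cN\}.
\]
This set is nonempty, is given by a convex condition on $y$, and is preserved by the shifts
$y\mapsto y+t\zeta$, $t\ge0$. For small $\eps$, Lemma~\ref{l:pfaff} applies with $q_\nu=\pi_\nu$. So the
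vector $V$ formed from $F$ satisfies \eqref{eq:pfaff} on $\Omega$ with bounded matrices. By Gronwall's
inequality there is $M_0$ such that
\begin{equation}\label{eq:gronwall}
|V(z)-V(\tilde z)|\le\big(e^{M_0\operatorname{dist}(z,\tilde z)}-1\big)\,|V(\tilde z)|,
\qquad z,\tilde z\in\Omega .
\end{equation}

Let $f\in C_c^\infty(\Omega)$ and $A>0$. By \eqref{eq:decay} with $x=t\zeta$, for large $n$ the shift
by $t\zeta$ multiplies every term of $\Sigma_C-\Sigma_C^{(n)}$ by a number of modulus at most
$e^{-At}$. The series converges absolutely and uniformly on the support of $f$. Together with
Theorem~\ref{th:main}(d) this gives $\langle F,f_{t\zeta}\rangle=O(e^{-At})$. Applying this to the
derivatives of $f$, we get
\begin{equation}\label{eq:flat}
\langle V,f_{t\zeta}\rangle=O(e^{-At})\qquad\text{for every }A .
\end{equation}

Fix $z_0\in\Omega$ and let $z_t$ be its shift by $t\zeta$. Choose $f\ge0$ with integral $1$, supported
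in a ball about $z_0$ so small that the factor in \eqref{eq:gronwall} is at most $\frac12$ on it. Then
$|V(z)-V(z_t)|\le\frac12|V(z_t)|$ on the support of $f_{t\zeta}$. Using \eqref{eq:gronwall} once more,
we find
\[
|\langle V,f_{t\zeta}\rangle|\ge\tfrac12|V(z_t)|\ge\tfrac12e^{-M_0|\zeta|t}\,|V(z_0)| .
\]
Comparison with \eqref{eq:flat} for $A>M_0|\zeta|$ gives $V(z_0)=0$. So $F=0$ on $\Omega$.

\smallskip
\textbf{(2) $F$ vanishes on $U_C\setminus\nabla$.}
This set is the complement of a proper analytic subset in a connected complex manifold, so it is
connected. On it $F$ is real analytic, and the claim follows from step (1).

\smallskip
\textbf{(3) $F$ has no part supported on $\nabla$.}
The distribution $F$ is holomorphic in $\alpha$ on the connected set of nonresonant parameters. So we
may assume that $0<\Re\alpha_j<1/r$ for all $j$. Fix a basis $I$ and put
$\xi_i=\ell_i\cdot(k+\sigma)$. By \eqref{eq:growth}, on $\Z^r\times\ii\R^r$ the factors of $\cK$ with
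$j\notin I$ are bounded, and
\[
\frac{|\cK|^2}{1+|k|^2+|\sigma|^2}\le\mathrm{const}\cdot\prod_{i\in I}(1+|\xi_i|)^{2\Re\alpha_i-2-2/r}.
\]
Each exponent is less than $-2$, so the right side is integrable over $\Z^r\times\ii\R^r$. By the
Plancherel theorem, $G$ is a bounded functional on the Sobolev space $W^{1,2}(T)$. Hence $F$ is bounded
in the $W^{1,2}$-norm on test functions supported in any fixed compact subset of $U_C$.

Let $P\not\equiv0$ be a polynomial vanishing on $\nabla$. Let $\chi$ be a smooth function on $\C$,
supported in the unit disc and equal to $1$ near $0$. Put $\chi_\eps=\chi(P/\eps)$. By step (2),
$\langle F,f\rangle=\langle F,\chi_\eps f\rangle$ for $f\in C_c^\infty(U_C)$. With the other variables
fixed, the area formula gives
\[
\int_{|P|\le\eps}\Big|\frac{\partial P}{\partial z_i}\Big|^2\,d\Re z_i\,d\Im z_i\le\pi\eps^2\deg P .
\]
Therefore the functions $\chi_\eps f$ are bounded in $W^{1,2}$. They tend to $0$ in $L^2$, and hence
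weakly in $W^{1,2}$. So $\langle F,f\rangle=0$, and $G=\Sigma_C$ on $U_C$.

\smallskip
\textbf{(4) Continuation.}
The proof of Lemma~\ref{l:pfaff} shows that on $T\setminus\nabla$ the $D$-module defined by the
operators $\cD_\nu$ is coherent over the sheaf of holomorphic functions. Such a module is a vector
bundle with a flat connection (see, e.g., \cite[Section 1.4]{HTT}). Its solutions therefore continue
along all paths. The same holds for the operators $\cD_\nu'$. This applies to $\Phi_{I,\gamma}$ and
$\Psi_{I,\gamma}$. The identity $G=\Sigma_C$ persists along any path, since both sides are real
analytic. \qed

\subsection{The logarithmic cases}
We prove Theorem~\ref{th:main}(b). Choose $\eps_0$ such that the parameters $a+\eps v$, $a'+\eps v$
are nonresonant for $0<|\eps|\le\eps_0$. For $j\notin I$ the argument $a_j+\ell_j\cdot s_I(m)$ becomes a
nonconstant affine function of $\eps$, because $c\cdot v\ne0$ for the circuit supported in
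$I\cup\{j\}$. Hence the terms of $\eps^{N-r}\Phi_{I,\gamma}$ are holomorphic in the disc
$|\eps|\le\eps_0$. So are the terms of $\Psi_{I,\gamma}$.

By Section~\ref{ss:conv}, the terms decrease geometrically on the circle $|\eps|=\eps_0$, locally
uniformly in $z\in U_C$. By the maximum principle the same is true in the disc. So the Laurent
coefficients exist and can be computed term by term. By Proposition~\ref{pr:G}(a), $G$ is holomorphic
at $\eps=0$. It remains to take the constant term in the identity of part (a). \qed

\subsection{Convergence of the iterated integral}
We prove Theorem~\ref{th:one}. Put $\sigma=\ii t$ and $\xi=(k+\ii t)/2$, and let
$\beta=\sum a_j-\frac{p+q}2$, $\beta'=\sum a'_j-\frac{p+q}2$. Then $\beta+\beta'=\mu$. Stirling's
formula (cf.\ \cite[Section 2.1]{Ner}) gives, as $|\xi|\to\infty$,
\begin{equation}\label{eq:stirling}
\cK=\pm(-1)^{pk}\exp\big\{2\ii(q-p)\Im(\xi\ln\xi-\xi)\big\}\,
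\xi^{\beta}\ov\xi^{\,\beta'}\big(1+O(|\xi|^{-1})\big),
\end{equation}
with a sign independent of $k$ and $t$. For fixed $k$ and $t\to\pm\infty$, one more term of Stirling's
series gives
\begin{gather*}
\cK\,z^{-s|-s'}=c_\pm|t|^{\Re\mu}e^{\ii\psi(t)}\big(1+c'_\pm t^{-1}+O(t^{-2})\big),\qquad c_\pm\ne0,\\
\psi(t)=(q-p)\big(t\ln|t/2|-t\big)+yt+\Im\mu\cdot\ln|t| .
\end{gather*}

\smallskip
\textbf{(1) Necessity.}
In the three cases of the theorem, consider intervals starting at a large $t$, of length $\eta/\ln t$,
$\eta$ and $\eta t$ respectively. If $\eta$ is small, $\psi$ varies by less than $1$ on such an
interval. So the modulus of the integral over it is at least a positive constant times
\[
t^{\Re\mu}/\ln t,\qquad t^{\Re\mu},\qquad t^{\Re\mu+1},
\]
respectively. If the stated condition fails, this does not tend to $0$, and the integral diverges.

\smallskip
\textbf{(2) Sufficiency in the first two cases.}
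The term $O(t^{-2})$ contributes an absolutely convergent integral. For the other two terms we
integrate by parts. Under the stated conditions the functions $|t|^{\Re\mu}/\psi'(t)$ and
$|t|^{\Re\mu-1}/\psi'(t)$ tend to $0$ and have integrable derivatives at infinity. So the integral over
$\sigma$ converges, locally uniformly in $z$ (with $|z|\ne1$ if $p=q$).

The truncated integrals also converge, as distributions, to the $k$-th angular Fourier component of
$G$. Hence the $k$-th summand of \eqref{eq:pGq} equals this component. The circle through $z$ does not
meet $\nabla$, so $G$ is smooth near it. Its Fourier series therefore converges absolutely to $G(z)$.

\smallskip
\textbf{(3) Sufficiency in the third case.}
Now $\Re\mu<-1$, so every integral over $\sigma$ converges absolutely. Put $z_*=(-1)^pz$. Then $|z_*|=1$
and $z_*\ne1$. Insert the factor $e^{-\eps(k^2+t^2)}$, $\eps\ge0$, into \eqref{eq:pGq}. For $k\ne0$ the
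remainder in \eqref{eq:stirling} is $O(|\xi|^{\Re\mu-1})$, which is integrable over
$(\Z\setminus\{0\})\times\R$. Its contribution is therefore continuous at $\eps=0$. The main term
contributes a constant times
\[
\sum_{k\ne0}z_*^{-k}\,j_k(\eps),\qquad
j_k(\eps)=\int_\R\xi^{\beta}\ov\xi^{\,\beta'}e^{-\eps(k^2+t^2)}\,dt .
\]
Uniformly in $\eps\ge0$, the integrand is $O(|\xi|^{\Re\mu})$ and its derivative in $k$ is
$O(|\xi|^{\Re\mu-1})$. Hence $j_k=O(|k|^{\Re\mu+1})$ and $j_{k+1}-j_k=O(|k|^{\Re\mu})$. Summation by
parts shows that the series converges at both ends, uniformly in $\eps\ge0$. So \eqref{eq:pGq}
converges and equals the limit as $\eps\to+0$. This limit is $G(z)$ by Proposition~\ref{pr:G}(c). \qed

\section{Additions}\label{s:add}

\subsection{Examples}

\subsubsection{Slopes $\pm1$}
For \eqref{eq:pGq} we have $\rho=q-p$. The chamber $C=\R_{>0}$ has the bases $\{j\}$, $j\le q$, and
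\begin{align*}
\Sigma_C={}&2\sum_{j=1}^qz^{a_j}\ov z^{\,a_j'}
\prod_{i\le q,\ i\ne j}\GC(a_i-a_j|a_i'-a_j')\prod_{l>q}\GC(a_l+a_j|a'_l+a'_j)\\
&\times{}_pF_{q-1}\Big[\genfrac{}{}{0pt}{}{(a_l+a_j)_{l>q}}{(1-a_i+a_j)_{i\le q,\,i\ne j}};(-1)^qz\Big]\,
{}_pF_{q-1}\Big[\genfrac{}{}{0pt}{}{(a'_l+a'_j)_{l>q}}{(1-a'_i+a'_j)_{i\le q,\,i\ne j}};(-1)^p\ov z\Big].
\end{align*}
This is the expression $\Sigma_+^{\C}$ of \cite{Ner}, and the chamber $\R_{<0}$ gives $\Sigma_-^\C$.
We have $U_C=\C^\times$ if $q>p$, and $U_C=\{0<|z|<1\}$ if $q=p$. Thus Theorems~\ref{th:main} and
\ref{th:one} together contain \cite[Theorem 1.1]{Ner}.

For $p=q=1$ and $a_j=a_j'=\frac12$ we get $\cK=(-1)^k$. Then $G$ is $2\pi$ times the delta-function at
$z=-1$. So for special parameters $G$ can be concentrated on $\nabla$.

\subsubsection{A basis with $d_I>1$}
For $r=N=1$ and $\ell_1=2$ the group $X_I$ has two elements, and \eqref{eq:Sigma} sums to
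\[
G(z)=\frac12\sum_{w^2=z}w^{a}\ov w^{\,a'}e^{\ov w-w}.
\]

\subsubsection{The Appell and Humbert functions}
Let $r=2$, and take each of the slopes $(1,0)$, $(0,1)$, $(-1,-1)$ twice. Then $\rho=0$, so
Theorem~\ref{th:main}(a) applies to all three chambers. For the positive quadrant, $\Sigma_C$ is a sum
of four products of Appell series $F_4$, and \eqref{eq:U} becomes $|z_1|^{1/2}+|z_2|^{1/2}<1$.

Now remove one copy of $(-1,-1)$. Then $\rho=(1,1)$ lies inside the quadrant. So $G$ is a sum of four
products of confluent Humbert series $\Psi_2$ on the whole torus. The series of the other two chambers
are only asymptotic.

\subsection{Related work and open questions}\label{ss:links}

\textbf{(1).} Hypergeometric functions over $\C$ and other locally compact fields were defined by
Gelfand, Graev and Retakh \cite{GGR}. The quadratic formula for \eqref{eq:pGq} is due to Ismagilov
\cite{Ism} and Neretin \cite{Ner}. Its proof applies the theory of Meijer's $G$-function to each
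summand in $k$. The elliptic regularity argument used here for real analyticity also appears in
\cite{Ner}, for $r=1$.

\smallskip
\textbf{(2).} The series $\Phi_{I,\gamma}$ and $\Psi_{I,\gamma}$ are, up to normalization, the
$\Gamma$-series of Gelfand, Kapranov and Zelevinsky \cite{GKZ}. Chambers correspond to their regular
triangulations. The condition \eqref{eq:U} is Horn's classical convergence criterion; see \cite{PST}.
The decomposition \eqref{eq:pf} and its interpretation through cones come from the theory of the
Jeffrey--Kirwan residue \cite{JK,BV}.

\smallskip
\textbf{(3).} Quadratic formulas for Euler integrals over $\C^n$ go back to Dotsenko and Fateev
\cite{DF}; see also Mimachi \cite{Mim} and Duhr and Porkert \cite{DP}. The closest result in several
variables is due to Matsubara-Heo \cite[Theorem 6.6]{MH}. Using twisted period relations, he expands
an integral of a product of powers of absolute values of polynomials in products of $\Gamma$-series,
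for a unimodular regular triangulation. The homology intersection numbers for arbitrary regular
triangulations were computed by Goto and Matsubara-Heo \cite{GM}. These results concern regular
holonomic systems, which correspond to $\rho=0$, and generic parameters. Theorem~\ref{th:main} treats
the Barnes-type integral itself, allows any $\rho$ and any nonsingular parameters, and does not use
intersection theory.

\smallskip
\textbf{(4).} Up to normalization, $G$ is the partition function of an abelian gauged linear sigma model
on the two-sphere. Its factorization into vortex and antivortex series was found by Benini and Cremonesi
\cite{BC} and by Doroud, Gomis, Le Floch and Lee \cite{DGLL}. Gerhardus and Jockers
\cite[Appendix A]{GJ} gave a residue algorithm in arbitrary rank, extending the method of Zhdanov and
Tsikh \cite{ZT}. We do not claim the formal shape of \eqref{eq:Sigma} as new. Our contribution is a
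definition of $G$ that needs no convergence hypothesis, and a proof of the identity in its exact range.
For the hemisphere partition function, an integral over a single contour with no sum over $k$, a
rigorous expansion in the Calabi--Yau case was given by Aleshkin and Liu \cite{AL}.

\smallskip
\textbf{(5).} If $\rho\notin\ov C$, we prove the asymptotic expansion only after pairing with test
functions. This pairing does not detect rapidly oscillating terms such as
$z^a\ov z^{\,a'}e^{\ov z-z}$ as $z\to\infty$. We have not determined these terms, which a pointwise
expansion would have to include. We also leave open the local form of $G$ along $\nabla$, and the
analogue of Theorem~\ref{th:one} for $r>1$.

\end{document}
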